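\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Example}{Example}

\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{\bf Stability of coisotropic submanifolds of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask when a closed coisotropic submanifold of codimension two persists under deformations of the ambient Poisson structure. We introduce a contraction condition on the linear holonomy of its characteristic leaves. It forces the second cohomology of the BFV-complex to be finite dimensional. If this cohomology vanishes, the submanifold is stable and its deformations are unobstructed. No small divisor estimates are assumed.

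As an application we consider coisotropic submanifolds $S$ of a symplectic manifold of dimension $2n$ whose characteristic leaves form a bundle of surfaces of genus $g$. Here the obstruction space is infinite dimensional. Nevertheless, if $g\ge 2n-2$, or if the bundle is trivial and $g\ge2$, then $S$ persists for a nearby symplectic form $\omega'$ if and only if $\int_S(\omega')^{n-1}=0$. This fails in genus one.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

A closed Lagrangian submanifold $L$ of $(M,\omega)$ survives a small change of the symplectic form precisely when the new form restricts to zero in $H^2(L,\R)$. This follows from Moser's argument. In Poisson geometry, Crainic and Fernandes (\cite{CF}) proved that a compact symplectic leaf persists if a certain second cohomology group vanishes. In both cases the linearized problem is elliptic.

For general coisotropic submanifolds ellipticity is lost, because the linearized equations differentiate only along the characteristic leaves. Zambon (\cite{Zambon}) found a four-torus of codimension two near which the coisotropic submanifolds do not form a manifold. Oh and Park (\cite{OhPark}) explained this by means of an $L_\infty$-algebra, whose construction was extended to Poisson manifolds in \cite{CattaneoFelder}. Sch\"atz described the coisotropic sections and their moduli space in terms of the BFV-complex (\cite{Schaetz1}, \cite{Schaetz2}). In \cite{Schaetz2} he asked whether this complex yields conditions for \emph{stability}, that is, for persistence under deformations of the ambient structure.

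There are two difficulties. First, the obvious candidate, vanishing of the second cohomology, is not sufficient (Example \ref{ex:unstable}). Second, in the most familiar examples the second cohomology is infinite dimensional.

We deal with both difficulties in codimension two. This is the lowest codimension in which being coisotropic is a restriction, and it is the codimension of Zambon's example.

We call a coisotropic submanifold \emph{contracting} if every covector conormal to a characteristic leaf can be made arbitrarily short by transporting it along that leaf. For such submanifolds we show that the second cohomology is finite dimensional and that the nonlinear problem reduces to finitely many equations. If the second cohomology vanishes, then the submanifold is stable, every infinitesimal deformation is tangent to a genuine one, and the space of coisotropic sections is locally contractible (Theorem \ref{thm:Poisson} in Subsection \ref{ss:Poisson}). In a symplectic manifold of dimension $2n$ there is always the obstruction $\int_S(\omega')^{n-1}$. Theorem \ref{thm:symplectic} in Subsection \ref{ss:symplectic} gives a condition under which it is the only one.

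Our main application concerns submanifolds that are as far from contracting as possible, namely those whose characteristic leaves form a fibre bundle. Their obstruction space is the space of all functions on the base. We prove that if the fibres have genus $g\geq 2n-2$, or if the bundle is trivial and $g\ge2$, then
\begin{align*}
S \text{ persists for } \omega' \text{ near } \omega \quad\Longleftrightarrow\quad \int_S(\omega')^{n-1}=0
\end{align*}
(Theorem \ref{thm:main} in Subsection \ref{ss:main}). So a topological hypothesis reduces infinitely many obstructions to a single number. The reason is that $S$ can be bent, by an arbitrarily small amount and for the original form $\omega$, into a submanifold to which Theorem \ref{thm:symplectic} applies. In genus one the statement is false.

We do not treat codimension three or higher. For non-trivial bundles of genus $2\le g<2n-2$ we need a hypothesis on the monodromy, and we do not know whether it can be removed.

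The paper is organized as follows.

Section \ref{s:problem} sets up the equation for coisotropic sections, introduces the contraction condition and reviews related work.

Section \ref{s:linear} contains the analysis. We solve the linearized equation by transporting each high frequency along the leaves to a place where it has become lower. This gives tame estimates which persist under perturbation.

Section \ref{s:stability} deduces the stability theorems for contracting submanifolds.

Section \ref{s:regular} constructs the bending deformations and proves Theorem \ref{thm:main}.

\section{The stability problem}\label{s:problem}

In Subsection \ref{ss:sections} we write the coisotropy condition as a single nonlinear equation. Contracting submanifolds are defined in Subsection \ref{ss:contracting}. In Subsection \ref{ss:stable} we define stability, give a counterexample to the purely cohomological criterion and discuss earlier results.

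\subsection{Coisotropic sections}\label{ss:sections}

Following \cite{Schaetz2}, we fix a tubular neighbourhood and work with a \emph{coisotropic vector bundle} $(E,\Pi)$. This is a vector bundle $E\to S$ with a Poisson bivector field $\Pi$ for which the zero section is coisotropic. Throughout, $S$ is closed and $E$ has rank two. We put $L:=\wedge^2E$.

The conormal bundle $A:=E^*$ is a Lie algebroid with anchor $\rho=\Pi^{\#}|_A:A\to TS$. Its cochain complex is
\begin{align*}
C^\infty(S)\xrightarrow{d_A}\Gamma(E)\xrightarrow{d_A}\Gamma(L),
\end{align*}
and its cohomology $H^\bullet(A)$ is the cohomology of the BFV-complex (\cite{Schaetz1}). In particular $H^2(A)=\Gamma(L)/d_A\Gamma(E)$.

We fix a fibre metric and consider bivector fields $\Lambda$ on the closed unit disc bundle of $E$, and sections $\mu$ with $|\mu|<1$. All spaces of sections carry the $C^\infty$-topology. Let $e_1,e_2$ be a local frame of $E$ with fibre coordinates $y^1,y^2$. The graph of $\mu$ is cut out by the functions $F^a:=y^a-\mu^a(x)$. The expression
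\begin{align*}
\MC(\Lambda,\mu):=-\Lambda(dF^1,dF^2)|_{y=\mu(x)}\;e_1\wedge e_2\in\Gamma(L)
\end{align*}
does not depend on the frame. It vanishes if and only if $\mu$ is a \emph{coisotropic section} for $\Lambda$, i.e. has coisotropic graph. We denote the set of coisotropic sections for $\Pi$ by $\mathcal C(E,\Pi)$.

For $P=(\Lambda,\mu)$ let
\begin{align*}
D_P:\Gamma(E)\to\Gamma(L)
\end{align*}
be the derivative of $\MC$ with respect to $\mu$. It is a first order differential operator. At $P_0:=(\Pi,0)$ one finds
\begin{align*}
D_{P_0}\nu=\Big(\rho(dy^1)\nu^2-\rho(dy^2)\nu^1-\sum_a\nu^a\,\partial_{y^a}\{y^1,y^2\}_\Pi|_S\Big)e_1\wedge e_2=d_A\nu .
\end{align*}

We use the language of tame Fr\'echet spaces from \cite{Hamilton}. The map $\MC$ and the coefficients of $D_P$ are built from differential operators and compositions, so they are smooth tame functions of $P$.

\subsection{Contracting holonomy}\label{ss:contracting}

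Let $\mathcal G$ be the group of diffeomorphisms of $S$ generated by the flows of the vector fields $\rho(\lambda)$, $\lambda\in\Gamma(A)$. Its orbits are the characteristic leaves. Its action on covectors that annihilate $\rho(A)$ is the linear holonomy. We fix a Riemannian metric on $S$; the next definition does not depend on it.

\begin{Definition}\label{def:contracting}
The coisotropic vector bundle $(E,\Pi)$, or the submanifold $S$, is \emph{contracting} if
\begin{align*}
\inf_{\varphi\in\mathcal G}|\varphi^*\xi|=0
\end{align*}
for every $\xi\in T^*S$ that annihilates $\rho(A)$.
\end{Definition}

\begin{Definition}\label{def:system}
Let $Y$ be a closed Riemannian manifold. A \emph{contracting system} on $Y$ is a finite family $(\varphi_j,V_j)$, where the $\varphi_j$ are diffeomorphisms of $Y$ and the $V_j$ are open conic sets covering $T^*Y\setminus0$, such that
\begin{align*}
|\varphi_j^*\xi|<\tfrac12|\xi|\qquad\text{for all }\xi\in V_j.
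\end{align*}
\end{Definition}

\begin{Lemma}\label{lem:system}
If $S$ is contracting, it carries a contracting system with all $\varphi_j\in\mathcal G$.
\end{Lemma}

\begin{proof}
By compactness of the unit cotangent bundle it suffices to find, for each non-zero $\xi\in T_x^*S$, some $\varphi\in\mathcal G$ with $|\varphi^*\xi|<\frac12|\xi|$. If $\xi$ annihilates $\rho(A)$, this holds by assumption. Otherwise choose $\lambda$ with $\xi(\rho(\lambda))=-1$ and a function $f$ with $f(x)=0$ and $d_xf=\xi$. The flow $\varphi_t$ of $\rho(f\lambda)$ fixes $x$, and $\varphi_t^*\xi=e^{-t}\xi$.
\end{proof}

\subsection{Stability}\label{ss:stable}

\begin{Definition}\label{def:stable}
The submanifold $S$ is
\begin{itemize}
\item[(a)] \emph{stable} if, for every neighbourhood $\mathcal N$ of $0$ in $\Gamma(E)$, every Poisson structure sufficiently close to $\Pi$ has a coisotropic section in $\mathcal N$;
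\item[(b)] \emph{unobstructed} if every $\nu\in\Gamma(E)$ with $d_A\nu=0$ is the initial velocity of a smooth path in $\mathcal C(E,\Pi)$ starting at $0$.
\end{itemize}
\end{Definition}

\begin{Example}\label{ex:unstable}
The condition $H^2(A)=0$ does not imply stability. Let $S=\R^2/\mathbb Z^2$, and let $\ell$ be the flat real line bundle with holonomy $-1$ and $+1$ along the two coordinate circles. For $\gamma\in\R$ make $A_\gamma=\R\oplus\ell$ a Lie algebroid by setting
\begin{align*}
\rho(1)=X_\gamma:=\partial_1+\gamma\partial_2,\qquad\rho(\ell)=0,\qquad[1,s]=\nabla_{X_\gamma}s,\qquad [s,s']=0
\end{align*}
for $s,s'\in\Gamma(\ell)$. Then $H^2(A_\gamma)$ is the cokernel of $\nabla_{X_\gamma}$ on $\Gamma(\ell^*)$. On Fourier modes this operator multiplies by $2\pi i(j+\frac12+k\gamma)$, with $j,k\in\mathbb Z$. Hence $H^2(A_{\sqrt2})=0$, whereas $H^2(A_\gamma)\ne0$ if $\gamma$ is an odd integer divided by an even one.

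Choose such numbers $\gamma_i\to\sqrt2$ and cocycles $c_i\to0$ that are not exact in the complex of $A_{\gamma_i}$. Let $\Pi_i$ be the linear Poisson structure on $A_{\gamma_i}^*$ plus the fibrewise constant bivector field $c_i$. These Poisson structures converge to the linear one on $A^*_{\sqrt2}$. But $\MC(\Pi_i,\mu)=d_{A_{\gamma_i}}\mu-c_i$ is non-zero for every $\mu$.
\end{Example}

We briefly review related work. The formal deformation theory of coisotropic submanifolds is developed in \cite{OhPark}, \cite{CattaneoFelder} and \cite{Schaetz1}, and equivalences are studied in \cite{Schaetz2} and \cite{SZ}. See \cite{KimOh} for a recent account. Ruan (\cite{Ruan}) showed that deformations of a fibred coisotropic submanifold \emph{through fibred ones} are unobstructed. In contrast, our proof of Theorem \ref{thm:main} destroys the fibration.

For the analogous problem of deforming foliations, Hamilton gave a Nash--Moser criterion which takes tame homotopy operators as a hypothesis. Such operators are known in few cases; see the discussion in \cite{GZ}. The role of Definition \ref{def:contracting} is to produce tame operators, not only at $P_0$ but at all nearby $P$. The latter is what fails in Example \ref{ex:unstable}.

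The tools in Section \ref{s:linear} have the following origins. Haefliger (\cite{Haefliger}) identified top degree leafwise cohomology with the coinvariants of the holonomy pseudogroup. Estimates of the type \eqref{eq:LY} below are standard for transfer operators of expanding and hyperbolic maps (\cite{Ruelle}, \cite{BT}), and so are the ways in which we exploit them (\cite{Hennion}, \cite{KL}). DeWitt and Dolgopyat (\cite{DD}) use expansion of covectors on average to obtain essential spectral gaps for random diffeomorphisms on Sobolev spaces of small order. We need all large orders, and for this purpose we let the diffeomorphism depend on the covector.

\section{The linearized equation}\label{s:linear}

In Subsection \ref{ss:transfer} we associate an operator $K$ to a contracting system and show that $1-K$ is Fredholm on all high Sobolev spaces. In Subsection \ref{ss:transport} we factor $1-K$ through $D_P$. The resulting right inverse is constructed in Subsection \ref{ss:inverse}.

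\subsection{Transfer operators}\label{ss:transfer}

Let $Y$ be a closed Riemannian manifold and $L\to Y$ a real line bundle with a metric and a metric connection. We write $\|\cdot\|_0$ for the $L^2$-norm. For integers $s\ge1$ we give the Sobolev space $H^s$ the Hilbert norm
\begin{align*}
\|u\|_s^2:=\|\nabla^su\|_0^2+\|u\|_0^2 .
\end{align*}
The $C^s$-norm is denoted by $|\cdot|_s$. A \emph{weighted composition operator} covering a diffeomorphism $\varphi$ is an operator
\begin{align*}
(Tu)(x)=\kappa(x)\,u(\varphi(x)),
\end{align*}
where $\kappa(x):L_{\varphi(x)}\to L_x$ is linear and depends smoothly on $x$.

Let $(\varphi_j,V_j)_{j=1}^J$ be a contracting system. Choose classical pseudodifferential operators $\Psi_j$ of order zero on $L$ such that
\begin{itemize}
\item[(a)] the principal symbol $\psi_j$ of $\Psi_j$ takes values in $[0,1]$ and is supported in $V_j$,
\item[(b)] all sections $\Psi_ju$ are supported in a fixed compact subset of the projection of $V_j$ to $Y$, and
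\item[(c)] $\sum_j\Psi_j=1$.
\end{itemize}
To obtain them, quantize a homogeneous partition of unity so that (a) and (b) hold. Then distribute the error in (c), which has order $-1$, using a partition of unity on $Y$.

For a tuple $c=(T_j)$ of weighted composition operators we define the \emph{transfer operator}
\begin{align*}
K_c:=\sum_jT_j\Psi_j .
\end{align*}
We write $|c|_s$ for the $C^s$-norm of the maps and weights that make up $c$.

\begin{Lemma}\label{lem:LY}
Let $c_0$ be a tuple of weighted composition operators covering the $\varphi_j$. There are an integer $s_0$, a $C^2$-neighbourhood $\mathcal W$ of $c_0$ and constants $C_s$ such that
\begin{align}\label{eq:LY}
\|K_cu\|_s\le\tfrac12\|u\|_s+C_s(1+|c|_{s+1})\|u\|_0
\end{align}
for all $c\in\mathcal W$, $s\ge s_0$ and $u\in H^s$.
\end{Lemma}

\begin{proof}
Choose $\mathcal W$ bounded in $C^2$ and so small that the Jacobians are bounded away from zero and $|\varphi^*\xi|\le\frac12|\xi|$ on $\supp\psi_j$, where $\varphi$ is the $j$-th diffeomorphism of $c$. Fix $j$, drop it from the notation and put $v:=\Psi u$. By the chain rule,
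\begin{align}\label{eq:chain}
\nabla^s(Tv)=\kappa\cdot(d\varphi^{\top})^{\otimes s}\big((\nabla^sv)\circ\varphi\big)+\sum_{i<s}a_i\cdot\big((\nabla^iv)\circ\varphi\big).
\end{align}

\emph{Lower order terms:} The coefficient $a_i$ is a sum of products of derivatives of $\kappa$ and $d\varphi$ of total order at most $s-i$. The interpolation inequalities (\cite[Part II, \S2.2]{Hamilton}) give $|a_i|_0\le C_s(1+|c|_{s-i+1})$. Interpolating once more between the cases $i=s-1$ and $i=0$, and using that $|c|_2$ is bounded, we bound the $L^2$-norm of the sum in \eqref{eq:chain} by
\begin{align*}
C_s\big(\|u\|_{s-1}+|c|_{s+1}\|u\|_0\big).
\end{align*}

\emph{The leading term:} Let $M$ be the positive symmetric endomorphism of $T^*Y$ with $|M\xi|=|\varphi^*\xi|$. After a change of variables, the $L^2$-norm of the first term in \eqref{eq:chain} is at most
\begin{align*}
b\,\|M^{\otimes s}\nabla^s\Psi u\|_0,
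\end{align*}
where $b$ is an upper bound for $|\kappa|\,|\det d\varphi|^{-1/2}$ on $\mathcal W$. Note that $b$ does not depend on $s$. The principal symbol of $M^{\otimes s}\nabla^s\Psi$ has norm $|M\xi|^s\psi(\xi)\le2^{-s}|\xi|^s$. For each fixed $c$, G{\aa}rding's inequality therefore gives
\begin{align*}
\|M^{\otimes s}\nabla^s\Psi u\|_0\le2\cdot2^{-s}\|u\|_s+C\|u\|_{s-1}.
\end{align*}
We make the constant uniform in $c$. For fixed $s$, the endomorphisms $M^{\otimes s}$ with $c\in\mathcal W$ form a bounded set in $C^1$, hence a totally bounded set in $C^0$. So each of them is within $2^{-s}/\|\nabla^s\Psi\|_{H^s\to L^2}$ of one of finitely many. Consequently
\begin{align*}
\|M^{\otimes s}\nabla^s\Psi u\|_0\le3\cdot2^{-s}\|u\|_s+C_s\|u\|_{s-1}\qquad\text{for all }c\in\mathcal W.
\end{align*}

Now choose $s_0$ with $3bJ2^{-s_0}\le\frac14$ and sum over $j$. The terms involving $\|u\|_{s-1}$ are absorbed by the inequality $\|u\|_{s-1}\le\eps\|u\|_s+C_{s,\eps}\|u\|_0$.
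\end{proof}

\begin{Lemma}\label{lem:Fredholm}
Let $K$ be a linear operator with $\|Ku\|_s\le\frac12\|u\|_s+C_s\|u\|_0$ for all $s\ge s_0$ and $u\in H^s$. Then
\begin{itemize}
\item[(a)] $1-K$ is Fredholm of index zero on $H^s$ for $s\ge s_0$, and its kernel consists of smooth sections;
\item[(b)] the distributions that annihilate $(1-K)\Gamma(L)$ form a finite dimensional space, and all of them are continuous on $H^{s_0}$;
\item[(c)] a smooth section annihilated by these distributions lies in $(1-K)\Gamma(L)$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $\tau\in[0,1]$ we have $\|u\|_s\le2\|(1-\tau K)u\|_s+2C_s\|u\|_0$. Since $H^s\subset L^2$ is compact, $1-\tau K$ has finite dimensional kernel and closed range. The index of such operators is locally constant, so it is zero for all $\tau$.

As $s$ grows, the kernel of $1-K$ in $H^s$ can only shrink, while the annihilator of its range in $(H^s)^*$ can only grow. These two spaces have the same dimension for every $s\geq s_0$, so both are independent of $s$. This proves (a), and also (b), since every distribution is continuous on some $H^s$. A section as in (c) has a preimage in each $H^s$. Any two of these differ by a smooth element of the kernel, so they are smooth.
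\end{proof}

\subsection{Transport along the leaves}\label{ss:transport}

We return to $(E,\Pi)$. A section $\lambda\in\Gamma(A)$ gives a contraction map $\iota_\lambda:L\to E$. We set
\begin{align*}
Q_{P,\lambda}:=D_P\circ\iota_\lambda:\Gamma(L)\to\Gamma(L).
\end{align*}
This is a first order operator on a \emph{line} bundle, so it has the form $\nabla_X+q$ for a vector field $X$ and a function $q$. For $P=P_0$ it is the Lie derivative $d_A\iota_\lambda$, and $X=\rho(\lambda)$.

The equation $\partial_tu=Q_{P,\lambda}u$ is solved by weighted composition operators $e^{tQ_{P,\lambda}}$, which cover the flow of $X$. For $|t|\le1$ their maps and weights are smooth tame functions of $P$. Indeed, they solve ordinary differential equations. Differentiating these and using interpolation and Gronwall's inequality bounds their $C^s$-norms by $C_s(1+|X|_s+|q|_s)$, as long as $(X,q)$ stays bounded in $C^1$. Derivatives with respect to $P$ are given by variation of constants.

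\begin{Lemma}\label{lem:parametrix}
Suppose that $S$ is contracting. On a neighbourhood of $P_0$ there are smooth tame families of linear maps $R_P:\Gamma(L)\to\Gamma(E)$ and of transfer operators $K_P$ such that
\begin{align*}
D_PR_P=1-K_P .
\end{align*}
Moreover there are integers $s_0$ and $r$ such that, for all $s\ge s_0$,
\begin{align}\label{eq:LYP}
\|K_Pu\|_s\le\tfrac12\|u\|_s+C_s(1+|P|_{s+r})\|u\|_0 .
\end{align}
\end{Lemma}

\begin{proof}
Take a contracting system as in Lemma \ref{lem:system}. Each $\varphi_j$ is a composition of time-one maps of vector fields $\rho(\lambda_1),\dots,\rho(\lambda_l)$. Put $Q_i:=Q_{P,\lambda_i}$. With a suitable numbering, the operator
\begin{align*}
T_j:=e^{Q_1}\cdots e^{Q_l}
\end{align*}
covers $\varphi_j$ when $P=P_0$. Since $e^{Q_i}-1=D_P\,\iota_{\lambda_i}\int_0^1e^{tQ_i}dt$, a telescoping sum gives $1-T_j=D_PR_j$, where
\begin{align*}
R_j:=-\sum_{i=1}^l\iota_{\lambda_i}\Big(\int_0^1e^{tQ_i}dt\Big)e^{Q_{i+1}}\cdots e^{Q_l}.
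\end{align*}
Set $R_P:=\sum_jR_j\Psi_j$ and $K_P:=\sum_jT_j\Psi_j$. Then $D_PR_P=\sum_j(1-T_j)\Psi_j=1-K_P$. The estimate follows from Lemma \ref{lem:LY}.
\end{proof}

This argument does not require $\Lambda$ to be Poisson or $\mu$ to be coisotropic. That is why it applies on a full neighbourhood of $P_0$.

\subsection{A tame right inverse}\label{ss:inverse}

\begin{Proposition}\label{prop:inverse}
Suppose that $S$ is contracting.
\begin{itemize}
\item[(a)] The subspace $d_A\Gamma(E)\subset\Gamma(L)$ is closed and of finite codimension.
\item[(b)] Let $H\subset\Gamma(L)$ be a complement to it. On a neighbourhood of $P_0$, the operators
\begin{align*}
\hat D_P:\Gamma(E)\oplus H\to\Gamma(L),\qquad(\nu,h)\mapsto D_P\nu+h
\end{align*}
have a smooth tame family of right inverses.
\end{itemize}
\end{Proposition}

\begin{proof}
\emph{(a):} The subspace contains $(1-K_{P_0})\Gamma(L)$, which is closed and of finite codimension by Lemma \ref{lem:Fredholm}.

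\emph{(b):} We first correct $R_P$ by an operator of finite rank. Choose a space $W$ of smooth sections that is complementary to the range of $1-K_{P_0}$ in $H^{s_0}$. The index is zero, so there is an isomorphism $\ker(1-K_{P_0})\to W$. Lift it through the surjection $\hat D_{P_0}$, and compose it with the $L^2$-orthogonal projection onto $\ker(1-K_{P_0})$. This gives a finite rank operator $F:L^2\to\Gamma(E)\oplus H$. Define
\begin{align*}
B_P:=\hat D_P(R_P+F)=1-K_P+\hat D_PF .
\end{align*}
By construction $B_{P_0}$ is injective on $H^{s_0}$. After enlarging $r$ and $C_s$, the operator $K_P-\hat D_PF$ also satisfies \eqref{eq:LYP}. Hence Lemma \ref{lem:Fredholm} applies to $B_P$, and
\begin{align}\label{eq:B}
\|u\|_s\le2\|B_Pu\|_s+2C_s(1+|P|_{s+r})\|u\|_0\qquad(s\ge s_0).
\end{align}

We claim that there is a constant $C$ such that
\begin{align}\label{eq:B0}
\|u\|_{s_0}\le C\|B_Pu\|_{s_0}
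\end{align}
for all $P$ near $P_0$. If not, there are $P_i\to P_0$ and $u_i$ with $\|u_i\|_{s_0}=1$ and $\|B_{P_i}u_i\|_{s_0}\to0$. By \eqref{eq:B} the norms $\|u_i\|_0$ stay away from zero. So a subsequence converges in $L^2$ to some $u\in H^{s_0}$ with $u\ne0$. On $L^2$ the operators $B_{P_i}$ are uniformly bounded and converge strongly to $B_{P_0}$. Thus $B_{P_0}u=0$, which is a contradiction.

By \eqref{eq:B0} and Lemma \ref{lem:Fredholm}, $B_P$ is bijective on $\Gamma(L)$. Combining \eqref{eq:B} and \eqref{eq:B0} gives the tame estimate
\begin{align*}
\|B_P^{-1}f\|_s\le2\|f\|_s+C'_s(1+|P|_{s+r})\|f\|_{s_0}.
\end{align*}
Together with the identity $B_P^{-1}-B_{P'}^{-1}=B_P^{-1}(B_{P'}-B_P)B_{P'}^{-1}$, it shows that $B_P^{-1}f$ is continuous in $(P,f)$. A continuous tame inverse of a smooth tame family of linear maps is smooth tame (\cite[Theorem II.3.1.1]{Hamilton}). So $(R_P+F)B_P^{-1}$ is the required right inverse.
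\end{proof}

\section{Stability of contracting submanifolds}\label{s:stability}

We now pass to the nonlinear equation, for Poisson manifolds in Subsection \ref{ss:Poisson} and for symplectic manifolds in Subsection \ref{ss:symplectic}.

\subsection{The Poisson case}\label{ss:Poisson}

We use two forms of the Nash--Moser theorem. In both, all maps are smooth tame maps between open subsets of tame Fr\'echet spaces.
\begin{itemize}
\item[(NM1)] If the derivative of $\Phi$ has a smooth tame family of right inverses near $x_0$, then $\Phi$ has a smooth tame local right inverse which maps $\Phi(x_0)$ to $x_0$ (\cite[Theorem III.1.1.3]{Hamilton}).
\item[(NM2)] Suppose that $G(G(x))-G(x)=q(x)\{G(x)-x,G(x)-x\}$ for a smooth tame family $q$ of bilinear maps. Then near any fixed point of $G$ there is a smooth tame retraction onto the fixed point set of $G$ (\cite[Part III, \S3.2]{Hamilton}).
\end{itemize}

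\begin{Theorem}\label{thm:Poisson}
Let $(E,\Pi)$ be a contracting coisotropic vector bundle of rank two over a closed manifold $S$. Then $H^2(A)$ is finite dimensional. Let $H\subset\Gamma(L)$ be a space of representatives for it.
\begin{itemize}
\item[(a)] There are smooth maps $\Lambda\mapsto\mu(\Lambda)\in\Gamma(E)$ and $\Lambda\mapsto h(\Lambda)\in H$, defined near $\Pi$ and vanishing at $\Pi$, such that
\begin{align*}
\MC(\Lambda,\mu(\Lambda))+h(\Lambda)=0.
\end{align*}
\item[(b)] Near the origin, the set
\begin{align*}
\mathcal Z:=\{(\mu,h)\in\Gamma(E)\oplus H:\MC(\Pi,\mu)+h=0\}
\end{align*}
is a smooth retract of an open set, and $\mathcal C(E,\Pi)$ is the zero set of the projection $\mathcal Z\to H$. Every $(\nu,0)$ with $d_A\nu=0$ is the initial velocity of a smooth path in $\mathcal Z$ starting at the origin.
\item[(c)] If $H^2(A)=0$, then $S$ is stable and unobstructed, and $\mathcal C(E,\Pi)$ is locally contractible near $0$.
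\end{itemize}
\end{Theorem}

\begin{proof}
Finite dimensionality is Proposition \ref{prop:inverse}(a). Let $V_P$ be the right inverse of $\hat D_P$ from Proposition \ref{prop:inverse}(b).

\emph{(a):} Consider the map $(\Lambda,\mu,h)\mapsto(\Lambda,\MC(\Lambda,\mu)+h)$. Since $\MC$ is linear in $\Lambda$, its derivative has the right inverse
\begin{align*}
(\dot\Lambda,f)\mapsto\big(\dot\Lambda,V_P(f-\MC(\dot\Lambda,\mu))\big).
\end{align*}
Apply (NM1) at $(\Pi,0,0)$ and evaluate the resulting right inverse at $(\Lambda,0)$.

\emph{(b):} For $x=(\mu,h)$ put $\Phi(x):=\MC(\Pi,\mu)+h$ and $V(x):=V_{(\Pi,\mu)}$. Since $V(x)$ is injective, the fixed points of the Newton map
\begin{align*}
G(x):=x-V(x)\Phi(x)
\end{align*}
are the points of $\mathcal Z$. By Taylor's formula, $\Phi(G(x))$ is a smooth tame quadratic expression in $G(x)-x$. Hence so is $G(G(x))-G(x)=-V(G(x))\Phi(G(x))$, and (NM2) gives the retraction.

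Now let $\hat\nu=(\nu,0)$ with $d_A\nu=0$. As $\Phi(0)=0$ and $\Phi'(0)\hat\nu=0$, Taylor's formula shows that
\begin{align*}
\Theta(t,z):=t^{-2}\,\Phi(t\hat\nu+t^2z)
\end{align*}
extends to a smooth tame map across $t=0$, with $\Theta(0,z)=\Phi'(0)z+\frac12\Phi''(0)(\hat\nu,\hat\nu)$. Since $\Phi'(0)$ is onto, there is $z_0$ with $\Theta(0,z_0)=0$. Moreover $\partial_z\Theta=\Phi'(t\hat\nu+t^2z)$ has a smooth tame right inverse. Applying (NM1) to $(t,z)\mapsto(t,\Theta(t,z))$ at $(0,z_0)$ gives a smooth path $z(t)$ with $t\hat\nu+t^2z(t)\in\mathcal Z$.

\emph{(c):} If $H=0$, then (a) gives stability and $\mathcal Z=\mathcal C(E,\Pi)$. A retract of an open subset of a locally convex space is locally contractible.
\end{proof}

\begin{Example}
Let $S$ be the mapping torus of a hyperbolic automorphism of $T^2$ with positive eigenvalues. Let $A\subset TS$ be spanned by the suspension flow and one eigendirection. The suspension flow rescales conormal covectors exponentially, so the contraction condition holds. A distribution annihilating $d_A\Gamma(E)$ is a holonomy invariant transverse distribution. Invariance under the irrational linear flow on $T^2$ makes it a multiple of Lebesgue measure in the other eigendirection. The monodromy rescales this measure, so the multiple is zero. By Proposition \ref{prop:inverse}(a), $H^2(A)=0$. Hence $S$ is stable and unobstructed in \emph{every} Poisson manifold in which it is coisotropic with conormal algebroid $A$.
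\end{Example}

\subsection{The symplectic case}\label{ss:symplectic}

From now on $(M,\omega)$ is a symplectic manifold of dimension $2n=2m+4$, and $S\subset M$ is a closed connected coisotropic submanifold of codimension two. The form $\sigma:=\omega|_S$ has rank $2m$. The anchor identifies $A$ with the characteristic distribution $\ker\sigma$, and $d_A$ with the leafwise de Rham differential. We assume that $\ker\sigma$ is oriented, so that $S$ is oriented too.

By Stokes' theorem there is a well-defined surjection
\begin{align}\label{eq:semi}
H^2(A)\to\R,\qquad[\tau]\mapsto\int_S\sigma^m\wedge\tau .
\end{align}
So $H^2(A)$ never vanishes. The next definition is modelled on Bloch's (\cite{Bloch}).

\begin{Definition}
The submanifold $S$ is \emph{semiregular} if \eqref{eq:semi} is injective.
\end{Definition}

\begin{Lemma}\label{lem:semi}
Let $S$ be contracting. If every generalized function on $S$ that is constant along the characteristic leaves is constant, then $S$ is semiregular.
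\end{Lemma}

\begin{proof}
Every continuous functional on $\Gamma(L)$ has the form $\tau\mapsto\langle u,\sigma^m\wedge\tau\rangle$ for a generalized function $u$. It annihilates $d_A\Gamma(E)$ if and only if $du\wedge\sigma^m=0$, which means that $u$ is constant along the leaves. Since $d_A\Gamma(E)$ is closed, the claim follows from the Hahn--Banach theorem.
\end{proof}

\begin{Definition}\label{def:cohstable}
The submanifold $S$ is \emph{cohomologically stable} if every neighbourhood $\mathcal N$ of $S$ in the space of submanifolds of $M$ has the following property: for all symplectic forms $\omega'$ sufficiently close to $\omega$, there is an $\omega'$-coisotropic submanifold in $\mathcal N$ if and only if
\begin{align}\label{eq:obstruction}
\int_S(\omega')^{m+1}=0 .
\end{align}
Here $\mathcal N$ consists of submanifolds isotopic to $S$, and closeness refers to the $C^\infty$-topology on a compact neighbourhood of $S$.
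\end{Definition}

Condition \eqref{eq:obstruction} is always necessary, because $(\omega')^{m+1}$ vanishes on a coisotropic submanifold of codimension two.

\begin{Theorem}\label{thm:symplectic}
If $S$ is contracting and semiregular, then it is cohomologically stable and unobstructed, and the space of coisotropic submanifolds is locally contractible near $S$.
\end{Theorem}

\begin{proof}
Choose a tubular neighbourhood $E$ and a nowhere vanishing $h_0\in\Gamma(L)$. By semiregularity we may take $H=\R h_0$ in Theorem \ref{thm:Poisson}. Let $\Lambda$ be the Poisson structure of $\omega'$, and suppose that
\begin{align*}
\MC(\Lambda,\mu)+c\,h_0=0,\qquad c\in\R.
\end{align*}
We have $\Lambda(dF^1,dF^2)\,(\omega')^{n}=\pm n\,dF^1\wedge dF^2\wedge(\omega')^{m+1}$. So the restriction of $(\omega')^{m+1}$ to the graph of $\mu$ is $c$ times a volume form. Its integral is $\int_S(\omega')^{m+1}$. Hence \eqref{eq:obstruction} forces $c=0$.

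By Theorem \ref{thm:Poisson}(a) this proves cohomological stability. For $\omega'=\omega$ it shows that the projection $\mathcal Z\to H$ vanishes identically. The remaining claims then follow from Theorem \ref{thm:Poisson}(b).
\end{proof}

\section{Regular coisotropic submanifolds}\label{s:regular}

We keep the notation of Subsection \ref{ss:symplectic} and assume $m\ge1$. We call $S$ \emph{regular of genus $g$} if its characteristic leaves are the fibres of a bundle $\pi:S\to N$ of closed connected oriented surfaces of genus $g$. Then $\sigma=\pi^*\omega_N$ for a symplectic form $\omega_N$ on the closed $2m$-manifold $N$. The holonomy is trivial and $H^2(A)\cong C^\infty(N)$, so $S$ is neither contracting nor semiregular.

We approximate $S$ by coisotropic submanifolds that are both. The deformation bends the leaves along simple closed curves, in analogy with the twist deformations of surface group representations (\cite{Goldman}). The curves are chosen in Subsection \ref{ss:curves} and the amount of bending in Subsection \ref{ss:generic}. The deformation is analysed in Subsection \ref{ss:bending}, and Subsection \ref{ss:main} contains the conclusion.

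\subsection{Systems of curves}\label{ss:curves}

The isotopy classes of non-separating simple closed curves in the fibres of $\pi$ form a covering space $\tilde N\to N$. A non-empty finite set of such classes in one fibre is a \emph{non-separating system} if it can be represented by disjoint curves whose union has connected complement.

\begin{Definition}\label{def:ample}
The bundle $\pi$ has \emph{enough curves} if there is a compact set $\mathcal K\subset\tilde N$ such that
\begin{itemize}
\item[(a)] every fibre of $\mathcal K\to N$ is a non-separating system, and
\item[(b)] the interior of $\mathcal K$ has at least two points over every point of $N$.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{lem:curves}
The bundle $\pi$ has enough curves in each of the following cases:
\begin{itemize}
\item[(a)] its monodromy preserves a non-separating system of at least two curves, for instance if $\pi$ is trivial and $g\ge2$;
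\item[(b)] $g\ge2m+2$.
\end{itemize}
\end{Lemma}

\begin{proof}
In case (a), take for $\mathcal K$ the finite covering of $N$ defined by the invariant system.

For (b), let $X$ be the simplicial complex of non-separating systems in a fibre. Harer proved that this complex is $(g-2)$-connected for a compact oriented surface of genus $g$, with or without boundary (\cite[Theorem 1.1]{Harer}). The link of a vertex is the corresponding complex of the cut surface, so it is $(g-3)$-connected. Let $X'$ be the complement of the vertices in $X$. Up to homotopy, $X$ is obtained from $X'$ by coning off these links, which amounts to attaching cells of dimension at least $g-1$. Hence $X'$ is $(g-3)$-connected.

Since $g-3\ge\dim N-1$, the flat bundle over $N$ with fibre $X'$ has a continuous section. Its barycentric coordinates form a continuous function $b:\tilde N\to[0,1]$. The support of $b$ is compact, because the section locally takes values in a finite subcomplex. Over each point of $N$ at least two values of $b$ are positive. By compactness there is $\eta>0$ such that at least two of them always exceed $\eta$. Take $\mathcal K:=\{b\ge\eta\}$.
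\end{proof}

\subsection{Generic pairs of Hamiltonians}\label{ss:generic}

We write $X_f$ for the Hamiltonian vector field with $\iota_{X_f}\omega_N=df$. A pair of functions on an open set $U\subset N$ is called \emph{generating} if, at every point of $U$, the $2$-jets of the Lie algebra they generate span all $2$-jets modulo constants. The next lemma is a Hamiltonian version of a theorem of Lobry (\cite{Lobry}).

\begin{Lemma}\label{lem:generic}
Generating pairs are residual in $C^\infty(U)^2$. If $U$ is connected and $(f,f')$ is generating, then any two non-zero covectors over $U$ are joined by a concatenation of flow lines of the cotangent lifts of $\pm X_f$ and $\pm X_{f'}$ which stays over $U$.
\end{Lemma}

\begin{proof}
Let $d$ be the dimension of the space of $2$-jets modulo constants, and put $l:=d+2m$. We work in the space of $(3l+2)$-jets of pairs $(f,f')$.

Where $df\ne0$, form the $d\times l$ matrix whose columns are the $2$-jets modulo constants of the iterated brackets
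\begin{align*}
X_f^{3}f',\ X_f^{6}f',\ \dots,\ X_f^{3l}f'.
\end{align*}
In coordinates with $X_f=\partial_1$, the $i$-th column consists of Taylor coefficients of $f'$ in which the exponent of $x_1$ is $3i$, $3i+1$ or $3i+2$. Hence the matrix is a surjective linear function of the jet of $f'$. So the jets for which it has rank less than $d$ form a finite union of submanifolds of codimension at least $l-d+1>2m$.

The same holds with the roles of $f$ and $f'$ exchanged. The jets with $df=df'=0$ have codimension $4m>2m$. By Thom's transversality theorem, a residual set of pairs avoids all these submanifolds.

For the second claim, note that the cotangent lift of $X_f$ at a given point depends only on the $2$-jet of $f$. Linear functions give all translations, and the linear symplectic group is transitive on non-zero covectors. So the lifts of $X_f$ and $X_{f'}$ are bracket generating on the connected manifold $T^*U\setminus0$. Chow's theorem gives the claim.
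\end{proof}

\subsection{Bending}\label{ss:bending}

\begin{Proposition}\label{prop:bending}
Suppose that $S$ is regular and that $\pi$ has enough curves. Then there is a smooth family $S_\eps$ of coisotropic submanifolds of $(M,\omega)$ with $S_0=S$ such that $S_\eps$ is contracting and semiregular for all small $\eps>0$.
\end{Proposition}

\begin{proof}
\emph{Construction:} Definition \ref{def:ample} implies $g\ge2$. Choose a smooth family of hyperbolic metrics on the fibres. Every point of $\tilde N$ is represented by a simple closed geodesic, which depends smoothly on that point. Choose $\delta>0$ so small that, over each point of $N$, the closed $2\delta$-collars of the geodesics belonging to $\mathcal K$ are disjoint embedded annuli. The complement of these annuli in the fibre is connected.

After a local choice of coorientation, let $t$ be the signed distance from the geodesic. Fix an even function $\chi$ with support in $(-\delta,\delta)$ and integral one. Let $f$ be a section of the coorientation line bundle over $\tilde N$ with support in $\mathcal K$. Locally $f$ is a function, and $f\chi(t)\,dt$ does not depend on the coorientation. Summing over the collars defines a one-form $\alpha$ on $S$. We put
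\begin{align*}
\sigma_\eps:=\sigma+\eps\,d\alpha .
\end{align*}

Let $S^\circ\subset S$ be the complement of the closed $\delta$-collars over $\mathcal K$. It is open, the submersion $\pi:S^\circ\to N$ is onto with connected fibres, and $\sigma_\eps=\sigma$ on $S^\circ$. On a collar, $\sigma_\eps$ is the pull back under the submersion $(\pi,t)$ of the form
\begin{align*}
\omega_N+\eps\,df\wedge\chi(t)\,dt
\end{align*}
on a manifold of dimension $2m+1$. This form has rank $2m$, and its kernel is spanned by $\partial_t+\eps\chi(t)X_f$. We conclude the following.
\begin{itemize}
\item[(i)] The form $\sigma_\eps$ has constant rank $2m$, and each of its characteristic leaves meets $S^\circ$.
\item[(ii)] If we use $\pi$ as a transverse coordinate on $S^\circ$, then paths in the fibres of $S^\circ$ have trivial holonomy. Crossing a collar has as holonomy the time-$(\pm\eps)$ map of the corresponding $X_f$.
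\end{itemize}

Extend $\alpha$ to a compactly supported one-form on $M$. For small $\eps$ the form $\omega+\eps\,d\alpha$ is symplectic, and $S$ is coisotropic for it by (i). Moser's argument gives a smooth family of diffeomorphisms $\phi_\eps$ with $\phi_0=\id$ and $\phi_\eps^*\omega=\omega+\eps\,d\alpha$. Then $S_\eps:=\phi_\eps(S)$ is coisotropic for $\omega$, and it is isomorphic to $(S,\sigma_\eps)$ as a presymplectic manifold. So it remains to study $(S,\sigma_\eps)$.

\emph{Choice of $f$:} Cover $N$ by finitely many open balls $U$, each of whose closures has two disjoint lifts to the interior of $\mathcal K$. On these lifts $f$ gives two functions $f_U$ and $f'_U$ on $U$, which can be perturbed independently. By Lemma \ref{lem:generic} we may choose $f$ such that $(f_U,f'_U)$ is generating for every $U$.

\emph{A contracting system on $N$:} Let $\xi$ be a non-zero covector over one of the balls $U$. By Lemma \ref{lem:generic} there is a composition $\varphi$ of flows of $X_{f_U}$ and $X_{f'_U}$, along a path in $U$, such that $\varphi^*\xi=\xi/4$. Cut off the two functions outside a neighbourhood of this path. Then $\varphi$ becomes a symplectomorphism of $N$.

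By compactness we obtain a contracting system $(\varphi_j,V_j)$ on $N$ with the following property. All the paths used by $\varphi_j$ that end in the projection of $V_j$ stay in a compact subset of the open set where the cut-off has no effect.

Let $\varphi_j^\eps$ be obtained from $\varphi_j$ by replacing each flow time by a nearest integer multiple of $\eps$. Then $\varphi_j^\eps\to\varphi_j$ in $C^\infty$ as $\eps\to0$. Shrink the $V_j$ slightly, so that they still cover. For all small $\eps$ we then have:
\begin{itemize}
\item[(iii)] $(\varphi_j^\eps,V_j)$ is a contracting system;
\item[(iv)] on the projection of $V_j$, the inverse of $\varphi_j^\eps$ is a holonomy transformation of $\sigma_\eps$.
\end{itemize}
Property (iv) follows from (ii).

\emph{$S_\eps$ is contracting:} By (i), any covector conormal to a leaf can be transported along that leaf to $S^\circ$. There it has the form $\pi^*\xi$. By (iii) and (iv), further transport halves the length of $\xi$, and this step can be repeated indefinitely. Transport along any path in a leaf is realized by an element of $\mathcal G$. Hence Definition \ref{def:contracting} is satisfied.

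\emph{$S_\eps$ is semiregular:} Suppose that this fails for a sequence $\eps\to0$. By Lemma \ref{lem:semi}, there are non-constant generalized functions on $S$ that are constant along the leaves of $\sigma_\eps$. Since the fibres of $S^\circ$ are connected, on $S^\circ$ they are pull backs of generalized functions $v_\eps$ on $N$. By (i), $v_\eps$ is not constant. By (ii), it is invariant under the local time-$\eps$ maps of all the $X_{f_U}$ and $X_{f'_U}$. We pair functions on $N$ by means of the Liouville measure, and subtract a constant to arrange that $\langle v_\eps,1\rangle=0$.

Choose operators $\Psi_j$ for $(\varphi_j,V_j)$ as in Subsection \ref{ss:transfer}, and put
\begin{align*}
K_\eps h:=\sum_j(\Psi_jh)\circ\varphi_j^\eps ,\qquad h\in C^\infty(N).
\end{align*}
The maps $\varphi_j^\eps$ preserve the Liouville measure, and $\Psi_jh$ is supported in the projection of $V_j$. So (iv) gives
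\begin{align}\label{eq:invariant}
\langle v_\eps,K_\eps h\rangle=\langle v_\eps,h\rangle .
\end{align}
By Lemma \ref{lem:LY} there are $s$ and $C$, independent of $\eps$, such that
\begin{align}\label{eq:uniform}
\|K_\eps h\|_s\le\tfrac12\|h\|_s+C\|h\|_0 .
\end{align}
By Lemma \ref{lem:Fredholm}(b) we may take $s$ such that every $v_\eps$ is continuous on $H^s$. Normalize $v_\eps$ to have norm one in $(H^s)^*$. Choose $h_\eps\in H^s$ with $\|h_\eps\|_s=1$ and $\langle v_\eps,h_\eps\rangle=1$.

After passing to a subsequence, $v_\eps\to v$ and $h_\eps\to h$ weakly. Then $\|h_\eps-h\|_0\to0$ and $\|h_\eps-h\|_s^2\to1-\|h\|_s^2\le1$. From \eqref{eq:invariant} and \eqref{eq:uniform} we get
\begin{align*}
1-\langle v_\eps,h\rangle=\langle v_\eps,K_\eps(h_\eps-h)\rangle\le\tfrac12\|h_\eps-h\|_s+C\|h_\eps-h\|_0 .
\end{align*}
Hence $\langle v,h\rangle\ge\frac12$, and so $v\ne0$.

On the other hand, $v_\eps$ is invariant under the local flows of $X_{f_U}$ and $X_{f'_U}$ at all times in $\eps\mathbb Z$. Therefore $v$ is invariant under these flows at all times. So $v$ is annihilated by both vector fields and by all their brackets. These span $TU$, and $N$ is connected, so $v$ is constant. As $\langle v,1\rangle=0$, we get $v=0$. This is a contradiction.
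\end{proof}

\subsection{The stability theorem}\label{ss:main}

\begin{Theorem}\label{thm:main}
Let $S$ be a closed connected coisotropic submanifold of codimension two in a symplectic manifold $(M,\omega)$ of dimension $2n\ge6$. Suppose that $S$ is regular of genus $g$, and that either
\begin{itemize}
\item[(a)] $g\ge2n-2$, or
\item[(b)] the monodromy preserves a non-separating system of at least two curves, as happens for a trivial bundle with $g\ge2$.
\end{itemize}
Then $S$ is cohomologically stable: for $\omega'$ close to $\omega$, there is an $\omega'$-coisotropic submanifold close to $S$ if and only if $\int_S(\omega')^{n-1}=0$. Moreover $S$ is a $C^\infty$-limit of unobstructed coisotropic submanifolds of $(M,\omega)$, near each of which the space of coisotropic submanifolds is locally contractible.
\end{Theorem}

\begin{proof}
Since $2n-2=2m+2$, the bundle has enough curves by Lemma \ref{lem:curves}. Let $\mathcal N$ be an open neighbourhood of $S$. By Proposition \ref{prop:bending} it contains a contracting and semiregular coisotropic submanifold $S_\eps$. Apply Theorem \ref{thm:symplectic} to $S_\eps$ and its neighbourhood $\mathcal N$. It remains to note that $(\omega')^{n-1}$ has the same integral over $S_\eps$ as over $S$.
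\end{proof}

The restriction on the genus cannot be dropped.

\begin{Example}\label{ex:torus}
Let $N$ be a closed surface of genus at least two with an area form, and let
\begin{align*}
S=T^2\times N\subset T^*T^2\times N.
\end{align*}
This is Zambon's example with a different base. Choose small closed one-forms $a,b$ on $N$ with $\int_Na\wedge b\ne0$, and put
\begin{align*}
\omega':=\omega+d\theta_1\wedge a+d\theta_2\wedge b+c\,d\theta_1\wedge d\theta_2 .
\end{align*}
The integral $\int_S(\omega')^2$ is a non-constant affine function of $c$, so it vanishes for one small value of $c$.

Suppose that some $\omega'$-coisotropic submanifold is $C^1$-close to $S$. It gives a closed two-form of rank two on $T^2\times N$, in the class of $\omega'|_S$, which is non-degenerate on the fibres $N$. By Moser's argument we may assume that it restricts to $\omega_N$ on every fibre. Its kernel is then a flat symplectic connection over $T^2$. The holonomies along the two coordinate circles commute and are symplectically isotopic to the identity. Evaluating the cohomology class on products of a coordinate circle with a loop in $N$ shows that their fluxes are $\pm[a]$ and $\pm[b]$.

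However, Kawasaki, Kimura, Matsushita and Mimura (\cite{KKMM}) proved that on a closed surface of genus at least two, the fluxes of two commuting elements of the identity component of the symplectomorphism group have zero cup product. So no such submanifold exists, and $S$ is not cohomologically stable.
\end{Example}

For a product $S=\Sigma_g\times N$ with $g\ge2$, the same translation turns Theorem \ref{thm:main} into a statement about group actions. Any sufficiently small $2g$ classes in $H^1(N,\R)$ are the fluxes of the standard generators of a symplectic action of $\pi_1(\Sigma_g)$ that is $C^\infty$-close to the trivial one. Flat bundles with prescribed flux over surfaces of large genus were constructed by Kotschick and Morita (\cite{KM}), using the perfectness of the Hamiltonian group. For a local, quantitative form of perfectness see \cite{Edtmair}. The proof given here does not use perfectness, and it works from genus two on, in every dimension.

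\end{document}
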